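\documentclass[twoside,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{introCor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\newcommand{\bA}{\mathbb A}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\caO}{\mathcal O}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
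\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\oo}{{\circ\circ}}
\newcommand{\perf}{{\rm perf}}
\newcommand{\hX}{\widehat X}
\newcommand{\un}{{\underline\nu}}

\begin{document}

\title[Drinfeld--Grinberg--Kazhdan in mixed characteristic]{The Drinfeld--Grinberg--Kazhdan theorem in mixed characteristic and toric arc spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine whether the Drinfeld--Grinberg--Kazhdan theorem holds for Witt vector arc spaces. It holds locally in the flat topology: the formal neighborhood of any non-degenerate arc has a flat cover by the product of a finite-dimensional perfect formal scheme and an infinite-dimensional disc. In its original form it is false, even after perfection: every singular toric surface over $\bZ_p$ has a non-degenerate arc without a Noetherian model.

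We also count the irreducible components of formal neighborhoods in toric arc spaces. For every $p$ this gives the function which Bouthier--Ng\^o--Sakellaridis obtained from intersection cohomology in equal characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Arc spaces are infinite-dimensional, but in equal characteristic their singularities at non-degenerate arcs are those of schemes of finite type. This article treats the corresponding question for schemes over $\bZ_p$. The answer has a positive half, which applies to all non-degenerate arcs, and a negative half, which comes from toric varieties.

\subsection*{Formal neighborhoods of arcs}
Let $X$ be of finite type over a field $k$, and let $\gamma\in X(k[\![t]\!])$ be \emph{non-degenerate}, meaning that its generic point lies in the smooth locus. Grinberg--Kazhdan \cite{GK} (in characteristic zero) and Drinfeld \cite{Dri} proved that the formal neighborhood $\hX_\gamma$ of $\gamma$ in the arc space decomposes as
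\begin{equation}\label{eq:DGK}
\hX_\gamma\cong \Spf R\times D^\infty ,
\end{equation}
where $R$ is a completed local ring of a $k$-scheme of finite type and $D$ is the formal disc. For extensions and refinements see \cite{BoSe,Ngo,Chiu}. Bouthier--Ng\^o--Sakellaridis \cite{BNS} used \eqref{eq:DGK} to define the IC function of an arc space. For spherical varieties this function is expected \cite{Sak}, and in many cases known \cite{BNS,SW}, to produce unramified $L$-factors.

This definition is confined to local fields of equal characteristic. Now let $k$ be perfect of characteristic $p$ and let $X$ be a scheme over $W(k)$. It too has an arc space, the perfected Greenberg scheme $L^+X\colon B\mapsto X(W(B))$, which is a standard tool in geometric representation theory \cite{Zhu,NV}.\footnote{Without perfection \eqref{eq:DGK} fails for trivial reasons: the Greenberg scheme of $px=0$ is $\Spec k[x_0,x_1,\dots]/(x_0^p,x_1^p,\dots)$.} The fibration lemmas of motivic integration \cite{Seb} describe it along the strata on which the Jacobian ideal has constant order. The decomposition \eqref{eq:DGK} also covers the directions in which this order drops. Its proof uses Weierstrass polynomials, which have no counterpart in $W(B)$, and to our knowledge it has remained open whether \eqref{eq:DGK} holds for $L^+X$.

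From now on all formal schemes are perfect; precise definitions are in \S\ref{sec:test}.

\begin{thma}[Theorem \ref{thm:model}]
Let $X$ be of finite type over $W(k)$, and let $\gamma\in X(W(k))$ be a non-degenerate arc at which the generic fiber has positive dimension. Then there are a closed formal subscheme $Y\subseteq D^N$, with $N$ finite, and a flat cover $Y\times D^\infty\to\hX_\gamma$.
\end{thma}

More precisely, $\hX_\gamma$ is a $D^\infty$-bundle over an explicit functor $M$, and $Y$ is a flat cover of $M$ which trivializes the bundle. The construction of $M$ follows Drinfeld \cite{Dri}. In place of the Weierstrass theorems we use that their analogs for Witt vectors hold after a flat cover (Proposition \ref{prop:flat}). This is a relative of Andr\'e's flatness lemma \cite{And}.

\subsection*{Toric arc spaces}
Let $X$ be an affine toric scheme over $W(k)$, and let $\fc$ be the monoid of cocharacters which extend to maps $\bA^1\to X$. Each $\lambda\in\fc$ gives a non-degenerate arc $\lambda(p)$, with formal neighborhood $\hX_\lambda$. A \emph{decomposition} of $\lambda$ is an expression of $\lambda$ as an unordered sum of indecomposable elements of $\fc$.

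\begin{thmb}[Theorem \ref{thm:components}]
The irreducible components of $\hX_\lambda$ correspond bijectively to the decompositions of $\lambda$. Thus their number $m(\lambda)$ satisfies
\[
\sum_{\lambda\in\fc}m(\lambda)e^\lambda=\prod_{\nu\ \mathrm{indecomposable}}(1-e^\nu)^{-1}.
\]
\end{thmb}

In equal characteristic the same product is the generating series of the IC function, which for toric varieties counts branches \cite[\S3]{BNS}. So this function has a geometric meaning over $\bZ_p$ for every $p$. However, it cannot be defined in the way it is defined in \cite{BNS}.

\begin{thmc}[Theorem \ref{thm:nomodel}]
Suppose that $\lambda$ is a sum of two indecomposable elements and has at least one other decomposition. Then $\hX_\lambda$ is not isomorphic to $\Spf R\times D^I$ for any complete Noetherian local $k$-algebra $R$ with residue field $k$ and any set $I$.
\end{thmc}

\begin{introCor}[Corollary \ref{cor:surfaces}]
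For every $p$, the Drinfeld--Grinberg--Kazhdan theorem fails for every singular affine toric surface over $\bZ_p$, and for the threefold $xy=zw$.
\end{introCor}

The reason is as follows. Two components of $\hX_\lambda$ meet where two zeros of the arc collide. A Noetherian model would make this locus a hypersurface at its general point. But the zeros can move into characteristic zero, and there the $p$-power roots of unity prevent the collision from being described by one equation (Proposition \ref{prop:nohyp}).

We do not construct an IC function for general $X$. We also do not know whether a finite-dimensional non-Noetherian $Y$ can be split off from $\hX_\gamma$ without passing to a cover.

\section{Notation and preliminaries}

\subsection{Test rings}\label{sec:test}
Throughout, $k$ is a perfect field of characteristic $p$, $\caO=W(k)$ and $K=\caO[1/p]$. A \emph{test ring} is a perfect $k$-algebra $B$ which is complete and separated for the $J$-adic topology, where $J$ is a finitely generated ideal. The letter $J$ is reserved for such an ideal of definition. Morphisms are continuous $k$-algebra maps. The ideal $B^\oo=\sqrt J$ lies in the Jacobson radical. The completion $\widehat A$ of a perfect $k$-algebra $A$ along a finitely generated ideal $J$ is a test ring, and $\widehat A/J^n\widehat A=A/J^n$.

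All functors are set-valued functors on test rings. For a topological $k$-algebra $R$, let $\Spf R$ be the functor of continuous homomorphisms out of $R$. For a set $I$ put $D^I(B)=(B^\oo)^I$, and write $D^\infty=D^{\bN}$. For finite $N$ the functor $D^N$ is represented by a test ring, and a \emph{closed formal subscheme} of $D^N$ is the subfunctor on which some ideal of this ring vanishes.

We write elements of $W(B)$ as $x=\sum_i[x_i]p^i$ and put
\[
\fn(B)=\ker\bigl(W(B)\to W(B/B^\oo)\bigr).
\]
The coordinates $x_i$ identify $\fn$ with $D^\infty$. The pairs $(W(B),p)$ and $(B,B^\oo)$ are Henselian, hence so is $(W(B),\fn(B))$ \cite[Tag 0DYD]{Stacks}.

\begin{Def}
Let $X$ be an $\caO$-scheme of finite type and $\gamma\in X(\caO)$. The \emph{formal neighborhood} of $\gamma$ in $L^+X$ is the functor
\[
\hX_\gamma(B)=\{z\in X(W(B)) : z\equiv\gamma \bmod \fn(B)\}.
\]
We call $\gamma$ \emph{non-degenerate} if $X_K$ is smooth at $\gamma_K$.
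\end{Def}

In other words, $\hX_\gamma(B)$ is the set of $B$-points of $L^+X$ which reduce to $\gamma$ modulo topologically nilpotent elements. (Completing along the powers of the maximal ideal would give nothing, as this ideal is idempotent.)

\begin{Def}
A morphism $B\to B'$ of test rings is a \emph{flat cover} if $JB'$ is an ideal of definition and all maps $B/J^n\to B'/J^nB'$ are faithfully flat. A morphism of functors $F\to G$ is a \emph{flat cover} if its base change along any $\Spf B\to G$, with $B$ a test ring, is represented by a flat cover of $B$.
\end{Def}

Flat covers of test rings are injective, and are stable under composition and completed base change.

\subsection{Points and closed subsets}
The letters $V,V',\dots$ denote valuation rings of complete, algebraically closed, non-trivially valued non-archimedean extensions of the trivially valued field $k$. They are test rings. A \emph{point} of a functor $F$ is an element of some $F(V)$. A \emph{function} on $F$ is a natural transformation from $F$ to the functor $B\mapsto B$. A \emph{closed subset} of $F$ consists of the points at which some given functions vanish. Irreducibility and irreducible components refer to these closed subsets. Thus a non-empty collection of points is irreducible if and only if the functions vanishing on it form a prime ideal. The image of an irreducible collection under a morphism of functors is irreducible.

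\begin{lm}\label{lm:null}
Let $B$ be a test ring.
\begin{itemize}
\item[(i)] An element of $B$ which vanishes at all points of $\Spf B$ is zero.
\item[(ii)] If every point which kills an ideal $I$ also kills $J$, then $J\subseteq\sqrt I$.
\item[(iii)] If $B\to B'$ is a flat cover, then any point $B\to V$ extends to $B'$ after enlarging $V$.
\end{itemize}
\end{lm}
\begin{proof}
(i): Let $J=(g_1,\dots,g_r)$ with $r\geq1$, and let $f\notin J^n$. Put $m=2rn$. Then $f$ is not integral over $J^m$. Otherwise there is an $e$ with $f^q\in J^{m(q-e)}$ for all $q\geq e$. For a power $q\geq 2e$ of $p$ this gives $f^q\in(g_1^{nq},\dots,g_r^{nq})$, so $f\in J^n$ because $B$ is perfect.

By the valuative criterion for integral dependence \cite[Props.~1.1.5, 6.8.2]{HS}, there is a map from $B$ to a valuation ring $A$ with $f\notin J^mA$. If $JA=0$, put $A'=\Frac(A)[\![\varpi]\!]$. Otherwise $JA=gA$ for a non-zero non-unit $g$, and we put $A'=(A/\bigcap_ig^iA)_{\sqrt{gA}}$. In both cases $A'$ is a valuation ring of rank one in which $f\neq0$ and whose maximal ideal contains the image of $J$. The completed algebraic closure of $\Frac A'$ gives a point at which $f\neq 0$.

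(ii): By (i), $J$ vanishes in the completion of $B/\sqrt I$. So $J\subseteq\sqrt I+J^2$, and Nakayama's lemma applies.

(iii): A pseudo-uniformizer of $V$ is non-zero in the flat cover $V\widehat\otimes_BB'$. Apply (i).
\end{proof}

\begin{lm}\label{lm:descent}
Let $B\to B'$ be a flat cover. Let $\Sigma$ be a collection of points of $\Spf B$ such that membership of a point $B\to V$ is unchanged by enlarging $V$. If the preimage $\Sigma'$ of $\Sigma$ in $\Spf B'$ is closed, then $\Sigma$ is closed.
\end{lm}
\begin{proof}
The ideal $I'$ of all elements vanishing on $\Sigma'$ is radical and closed. So $B'/I'$ is a test ring, and its points are those of $\Sigma'$. Its two completed base changes to $B'\widehat\otimes_BB'$ are quotient test rings with the same points, namely those lying over $\Sigma$. By Lemma \ref{lm:null}(i) they are equal. Faithfully flat descent modulo $J^n$ now gives unique ideals $J^n\subseteq I_n\subseteq B$ with $I_nB'=I'+J^nB'$. By uniqueness $I_n=I_{n+1}+J^n$. As $B$ is complete, $I=\bigcap_n I_n$ satisfies $I_n=I+J^n$. Thus $IB'$ is dense in $I'$ and has zero set $\Sigma'$. By Lemma \ref{lm:null}(iii), the zero set of $I$ is $\Sigma$.
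\end{proof}

We need the theorem of Izumi--Rees in the following form (\cite{Rees}; see also \cite[Thm.~1.3, Rem.~1.6]{RS}). If $(S,\fm)$ is a complete Noetherian local domain and not a field, then there are a discrete valuation $v$ of $\Frac S$, non-negative on $S$ and positive on $\fm$, and a constant $c$ such that $v(x)\leq c\cdot\ord_\fm(x)$ for all non-zero $x\in S$.

\begin{lm}\label{lm:irred}
Let $R$ be a complete Noetherian local $k$-algebra which is a domain, and let $I$ be a set. Then $F=\Spf R\times D^I$ is irreducible, and it has a point at which $R\to V$ is injective.
\end{lm}
\begin{proof}
Choose $v$ and $c$ as above for $S=R[\![z]\!]$, with maximal ideal $\fm=(g_1,\dots,g_r)$. Extend $v$ to $S_\perf$, and then to $A=S_\perf[w_i^{1/p^\infty}:i\in I]$ by taking the minimum over the coefficients. Let $x\in S_\perf$ satisfy $v(x)\geq crn$, and let $q$ be a power of $p$ with $x^q\in S$. Then $x^q\in\fm^{rnq}\subseteq(g_1^{nq},\dots,g_r^{nq})$, so $x\in\fm^nS_\perf$. Hence $v$ defines the $\fm$-adic topology on $A$, and the $\fm$-adic completion $B$ of $A$ embeds continuously into some $V$. This proves the second claim.

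Let $f',f''$ be functions which are non-zero at points $P'\in F(V')$ and $P''\in F(V'')$ respectively. Choose pseudo-uniformizers $\varpi',\varpi''$, and positive $e_i\in\bZ[1/p]$ such that the $i$-th disc coordinate of $P'$ is divisible by $\varpi'^{e_i}$ and that of $P''$ by $\varpi''^{e_i}$. Let $P\in F(B)$ be given by $R\to B$ and the coordinates $z^{e_i}w_i$. There is a morphism $B\to V'$ with $z\mapsto\varpi'$ which takes $P$ to $P'$, and similarly for $P''$. So $f'(P)$ and $f''(P)$ are non-zero. Therefore $f'f''$ is non-zero at the image of $P$ in $F(V)$.
\end{proof}

\subsection{Primitive elements}
An element $t\in W(B)$ is \emph{primitive of degree $d$} if $t_0,\dots,t_{d-1}\in B^\oo$ and $t_d\in B^\times$. Equivalently, $t$ is $p^d$ times a unit modulo $\fn(B)$. The primitive elements of degree zero are the units.

\begin{lm}\label{lm:prim}
Let $t$ be primitive of degree $d$ and let $v\in W(B)$. If $tv=0$, then $v=0$. If $tv\in\fn(B)$, then $v\in\fn(B)$. If $tv$ is primitive of degree $d+e$ with $e\geq0$, then $v$ is primitive of degree $e$.
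\end{lm}
\begin{proof}
The ring $W(B)$ embeds into the product of the domains $W(B/\fp)$, for $\fp\in\Spec B$, and $t$ is non-zero in each factor. This gives the first claim. The others hold because $p$ is a non-zero-divisor in $W(B/B^\oo)$.
\end{proof}

We use two facts about $W(V)$ from \cite[\S2.2 and Thm.~2.4.1]{FF}.
\begin{itemize}
\item[(F1)] Primitive elements of degree one are prime elements of the domain $W(V)$. Every primitive element is a unit times a product of such elements.
\item[(F2)] If $\xi$ is primitive of degree one and not divisible by $p$, then $W(V)/\xi$ is the valuation ring of a complete algebraically closed field of characteristic zero with tilt $\Frac V$. In particular, a compatible system $(1,\zeta_p,\zeta_{p^2},\dots)$ of primitive roots of unity gives an element $\epsilon\in1+V^\oo$ with $\epsilon\neq1$ and $\xi\mid[\epsilon]-1$.
\end{itemize}

\section{Weierstrass division in the flat topology}

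\begin{prop}\label{prop:flat}
Let $B$ be a test ring. Each of the following functors on test rings $C$ over $B$ is represented by a flat cover of $B$.
\begin{itemize}
\item[(i)] For $t\in W(B)$ primitive of degree $d\geq1$: the pairs $(a,v)\in C^\oo\times W(C)$ with $t=(p-[a])v$.
\item[(ii)] For $x\in W(B)$ and $\xi\in W(B)$ primitive of degree one: the pairs $(b,v)\in C\times W(C)$ with $x=[b]+\xi v$.
\end{itemize}
In {\rm(i)}, $v$ is primitive of degree $d-1$. In {\rm(ii)}, if $x\in\fn(B)$, then $b\in C^\oo$ and $v\in\fn(C)$.
\end{prop}

Part (ii) adjoins compatible $p$-power roots of an element of the perfectoid ring $W(B)/\xi$, so it is a form of Andr\'e's flatness lemma (\cite{And}, \cite[\S7]{BS}). The map in (i) is an analog of the Weierstrass morphism of \cite[\S3]{Ngo}. Both parts follow from a dimension count.

\begin{proof}
The last two claims follow by reducing modulo $\fn(C)$. Let $W_n\cong\bA^n_k$ be the scheme of Witt vectors of length $n\geq2$, and let $U_n\subseteq W_n$ be the open subset where the coefficient of $p$ is non-zero. Consider
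\begin{align*}
\bA^1\times W_n&\to W_n, & (a,v)&\mapsto(p-[a])v,\\
U_n\times\bA^1\times W_n&\to U_n\times W_n, & (\xi,b,v)&\mapsto(\xi,[b]+\xi v).
\end{align*}
All geometric fibers have dimension at most one. Indeed, for the first map $v$ is determined by $a$ if $a\neq0$, and is determined modulo $p^{n-1}$ if $a=0$. For the second, $v$ is determined by $b$ if $\xi$ is a unit; otherwise $b$ is determined, and $v$ is determined modulo $p^{n-1}$. Sources and targets are smooth and their dimensions differ by one, so both maps are flat \cite[Tag 00R4]{Stacks}. They stay flat after perfection and passage to the limit over $n$.

In case (i), restrict the source to the open subset $v_{d-1}\neq0$. Pulling back along $t$, resp.\ $(\xi,x)$, we obtain a flat perfect $B$-algebra $A$. Over a geometric point of $\Spec B/J$ there is exactly one solution: $a=0$ and $v=t/p$ in (i), and $b=x_0$ and $v=(x-[b])/\xi$ in (ii). Hence the $J$-adic completion of $A$ is a flat cover of $B$. It represents the functor in question. For (i), note that the conditions $v_{d-1}\in C^\times$ and $a\in C^\oo$ are equivalent for a solution, as one sees at the geometric points of $\Spec C/C^\oo$.
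\end{proof}

\begin{lm}\label{lm:teich}
If $\xi\in W(B)$ is primitive of degree one and $\xi\mid[b]$, then $b=0$.
\end{lm}
\begin{proof}
After a flat cover we have $[b]=(p-[a])v$ with $a\in B^\oo$. By induction on $n$,
\[
p^nv=\sum_{i=0}^{n-1}[a^{n-1-i}b]p^i+[a^n]v .
\]
So $b$ is the coefficient of $p^{n-1}$ in $[a^n](-v)$. Thus $b\in a^nB$ for all $n$, and $b=0$.
\end{proof}

In degree one the next statement is a special case of \cite[Thm.~7.4]{BS}, and we deduce it from flatness in the same way.

\begin{cor}\label{cor:closed}
Let $t,x\in W(B)$ with $t$ primitive. There is an ideal $I\subseteq B$ such that, for every test ring $C$ over $B$, we have $t\mid x$ in $W(C)$ if and only if $IC=0$.
\end{cor}
\begin{proof}
Let $\overline B$ be the $J$-adic completion of the universal perfect $B$-algebra with a solution $v$ of $tv=x$. By Lemma \ref{lm:prim} it represents the condition $t\mid x$. We must show that $B\to\overline B$ is surjective. This can be checked modulo $J$, hence after a flat cover. By Proposition \ref{prop:flat} we may therefore assume that $t$ is a unit times $\xi_1\cdots\xi_d$ with all $\xi_i$ of degree one, and that
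\[
x\equiv\sum_{j=0}^{d-1}[b_j]\,\xi_1\cdots\xi_j \pmod t .
\]
By Lemmas \ref{lm:prim} and \ref{lm:teich}, $t\mid x$ in $W(C)$ if and only if all $b_j$ vanish in $C$. So $\overline B$ is the completion of $B/\sqrt{(b_0,\dots,b_{d-1})}$, which is a quotient of $B$.
\end{proof}

\section{Finite-dimensional models}

\begin{thm}\label{thm:model}
Let $X$ be an $\caO$-scheme of finite type, let $\gamma\in X(\caO)$ be non-degenerate, and let $n$ be the dimension of $X_K$ at $\gamma_K$. There are a functor $M$, a closed formal subscheme $Y\subseteq D^N$ with $N$ finite, and a Cartesian diagram
\[
\xymatrix{
Y\times\fn^n\ar[r]\ar[d]_{{\rm pr}_1}&\hX_\gamma\ar[d]\\
Y\ar[r]&M
}
\]
in which the horizontal maps are flat covers. The map $\hX_\gamma(B)\to M(B)$ is surjective for all $B$.
\end{thm}

Here $\fn^n$ denotes the $n$-fold product, which is isomorphic to $D^\infty$ if $n>0$. The first two steps of the proof are Drinfeld's argument \cite{Dri}, rewritten so that no Weierstrass polynomial appears.

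\subsection{Reduction to a complete intersection}
The ideal $(p)+\fn(B)$ lies in the Jacobson radical of $W(B)$, so we may replace $X$ by an affine neighborhood of $\gamma$. Let $X\subseteq\bA^{n+m}_\caO$ have ideal $I$. By smoothness we can split the coordinates as $z=(x,y)$, with $x$ of length $n$, and choose $f=(f_1,\dots,f_m)$ in $I$ such that $\delta=\det(\partial f/\partial y)$ satisfies $\delta(\gamma)\neq0$. The $f_i$ generate $I$ in the local ring at $\gamma_K$. Thus $cI\subseteq(f)$ for some $c\in\caO[z]$ with $c(\gamma)\neq0$. For $z\equiv\gamma$ modulo $\fn(B)$, the element $c(z)$ is primitive, hence a non-zero-divisor. Therefore
\[
\hX_\gamma(B)=\{z\in\gamma+\fn(B)^{n+m}:f(z)=0\}.
\]
Let $d$ be the valuation of $\delta(\gamma)$, and let $A$ be the adjugate of the matrix $\partial f/\partial y$.

\subsection{Newton's method}
Consider pairs $(q,z)$, where $q\in W(B)$ is primitive of degree $d$ and $z=(x,y)\in\gamma+\fn(B)^{n+m}$. Call $(q,z)$ and $(q',z')$ \emph{equivalent} if
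\[
qW(B)=q'W(B),\qquad x'-x\in q^2\fn(B)^n,\qquad y'-y\in q\,\fn(B)^m .
\]
Call $(q,z)$ an \emph{approximate solution} if
\begin{equation}\label{eq:approx}
\delta(z)\equiv0\pmod q\qquad\text{and}\qquad A(z)f(z)\equiv0\pmod{q^2}.
\end{equation}
In this case $\delta(z)/q$ is a unit by Lemma \ref{lm:prim}.

\begin{lm}\label{lm:newton}
Let $(q,z)$ be an approximate solution.
\begin{itemize}
\item[(i)] Every equivalent pair is an approximate solution.
\item[(ii)] There is a unique $y'\in y+q\,\fn(B)^m$ with $f(x,y')=0$.
\end{itemize}
\end{lm}
\begin{proof}
(i): Multiplying \eqref{eq:approx} by $\partial f/\partial y$ gives $q^2\mid\delta(z)f(z)$, so $q\mid f(z)$. Let $z'=z+(q^2u,qw)$. Then $\delta(z')\equiv\delta(z)$ and $A(z')\equiv A(z)$ modulo $q$, while $f(z')\equiv f(z)+q\,\frac{\partial f}{\partial y}(z)w$ modulo $q^2$. Hence
\[
A(z')f(z')\equiv A(z)f(z)+q\delta(z)w\equiv0\pmod{q^2}.
\]

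(ii): Write $\delta(z)=qe$ and $A(z)f(z)=q^2g$. Then $e$ is a unit, and $g\in\fn(B)^m$ by Lemma \ref{lm:prim}. Taylor expansion gives
\[
A(z)f(x,y+qw)=q^2\bigl(g+ew+Q(w)\bigr),
\]
where $Q$ is a vector of polynomials over $W(B)$ without terms of degree less than two. Multiplication by $q^2$ and by $A(z)$ is injective, so the equation to be solved is $g+ew+Q(w)=0$. Modulo $\fn(B)$ it has the solution $w=0$, with invertible Jacobian. This solution lifts uniquely because $(W(B),\fn(B))$ is Henselian.
\end{proof}

Let $M(B)$ be the set of equivalence classes of approximate solutions, and define $\hX_\gamma\to M$ by $z\mapsto(\delta(z),z)$. By Lemma \ref{lm:newton}, for any approximate solution $(q,z)$ the map
\begin{equation}\label{eq:fiber}
(x',y')\mapsto(x'-x)/q^2
\end{equation}
is a bijection from the fiber over the class of $(q,z)$ to $\fn(B)^n$. In particular the fibers are non-empty.

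\subsection{Proof of Theorem \ref{thm:model}}
Let $N=d(1+2n+m)$. Write the coordinates of $D^N$ as $a_1,\dots,a_d\in D^1$, $b_0,\dots,b_{2d-1}\in D^n$ and $c_0,\dots,c_{d-1}\in D^m$. Put $\xi_i=\xi_{d+i}=p-[a_i]$ and
\[
q=\xi_1\cdots\xi_d,\qquad z=\gamma+\Bigl(\sum_{j=0}^{2d-1}[b_j]\,\xi_1\cdots\xi_j,\ \sum_{j=0}^{d-1}[c_j]\,\xi_1\cdots\xi_j\Bigr),
\]
with Teichm\"uller lifts taken coordinatewise. Let $Y\subseteq D^N$ be the subfunctor on which $(q,z)$ satisfies \eqref{eq:approx}. It is a closed formal subscheme by Corollary \ref{cor:closed}. It maps to $M$, and \eqref{eq:fiber} identifies $Y\times_M\hX_\gamma$ with $Y\times\fn^n$.

It remains to see that $Y\to M$ is a flat cover. Let $(q',z')$ be an approximate solution over $B$. By Lemma \ref{lm:newton}(i), $Y\times_M\Spf B$ parametrizes all $(a,b,c)\in D^N$ for which $(q,z)$ is equivalent to $(q',z')$. To give $a$ is to split off $d$ factors from $q'$ as in Proposition \ref{prop:flat}(i). To give $b$ and $c$ is then to divide each coordinate of $z'-\gamma$ successively by $\xi_1,\xi_2,\dots$ as in Proposition \ref{prop:flat}(ii). At each step the quotient $v$ is unique by Lemma \ref{lm:prim}, and in the divisions it lies in $\fn$. So $Y\times_M\Spf B$ is represented by a composition of $N$ flat covers. \qed

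\begin{rem}
With $B[\![t]\!]$ in place of $W(B)$, Weierstrass division gives each class in $M(B)$ a canonical polynomial representative. Then $M$ is the completion of a scheme of finite type and \eqref{eq:fiber} gives \eqref{eq:DGK}. So the equal characteristic theorem does hold on our test rings. In mixed characteristic the ideal $(q)$ should be thought of as a point of the space of divisors ${\rm Div}^d_{\mathcal Y}$ of \cite[\S VI.1]{FS}.
\end{rem}

\begin{rem}
Theorem \ref{thm:model} also covers affine schemes of finite type over a finite totally ramified extension $\caO'$ of $\caO$. Indeed, Weil restriction from $\caO'$ to $\caO$ preserves the arc space and the non-degeneracy of arcs.
\end{rem}

\section{Irreducible components of toric arc spaces}\label{sec:toric}

Let $\Lambda$ be a lattice, let $P\subseteq\Lambda$ be a saturated submonoid with generators $\chi_1,\dots,\chi_h$ which generates $\Lambda$ as a group, and let $X=\Spec\caO[P]$. Put $\fc=\Hom(P,\bN)$. A non-zero element of $\fc$ is \emph{indecomposable} if it is not a sum of two non-zero elements. Fix $\lambda\in\fc$ and put $d_j=\langle\chi_j,\lambda\rangle$. The formal neighborhood of $\lambda(p)$ is
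\[
\hX_\lambda(B)=\{\text{monoid maps }g\colon P\to(W(B),\cdot)\text{ with }g(\chi)\equiv p^{\langle\chi,\lambda\rangle}\bmod\fn(B)\text{ for all }\chi\}.
\]

Let $g\colon P\to W(V)$ be a monoid map such that each $g(\chi_j)$ is primitive of degree $d_j$. For $\xi$ primitive of degree one, the multiplicity of $\xi$ in $g(\chi)$ is additive in $\chi$ by (F1), so it defines an element $\mu_\xi\in\fc$. We put $\divi g=\sum\mu_\xi\cdot(\xi)$, a finite sum over the ideals $(\xi)$. Note that $\sum\mu_\xi=\lambda$. For a decomposition $\un=\{\nu_1,\dots,\nu_r\}$ of $\lambda$, we say that $g$ has \emph{type $\un$} if
\[
\divi g=\nu_1\cdot(\xi_1)+\dots+\nu_r\cdot(\xi_r)
\]
for some ideals $(\xi_i)$, not necessarily distinct. Let $\Sigma_\un$ be the collection of points of $\hX_\lambda$ of type $\un$. There are only finitely many decompositions.

\begin{thm}\label{thm:components}
The $\Sigma_\un$ are pairwise distinct, and they are the irreducible components of $\hX_\lambda$.
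\end{thm}

The parametrization by $\fc$-valued divisors is the one of \cite[\S3]{BNS}. The difficulty in mixed characteristic is to find functions which cut out $\Sigma_\un$. We obtain them by descent.

\subsection{Equations for the components}\label{sec:equations}
Let $g\colon P\to W(B)$ be a monoid map with each $g(\chi_j)$ primitive of degree $d_j$. Put $E=\{(j,l):1\leq j\leq h,\ 1\leq l\leq d_j\}$. By Proposition \ref{prop:flat} there is a flat cover $B\to B'$ with elements $a_e,b_{ee'}\in B'^{\oo}$, for $e,e'\in E$, such that the elements $\xi_e=p-[a_e]$ satisfy
\[
g(\chi_j)=\text{unit}\cdot\prod_{l}\xi_{(j,l)}\qquad\text{and}\qquad\xi_{e'}-\xi_e\equiv[b_{ee'}]\pmod{\xi_e}.
\]
By Lemmas \ref{lm:prim} and \ref{lm:teich}, $(\xi_e)=(\xi_{e'})$ at a point of $\Spf B'$ if and only if $b_{ee'}$ vanishes there.

Call a partition $\alpha=(E_1,\dots,E_r)$ of $E$ \emph{adapted to $\un$} if each $E_i$ contains exactly $\langle\chi_j,\nu_i\rangle$ pairs with first entry $j$, for all $j$. The blocks are then non-empty. Let $I_\alpha\subseteq B'$ be generated by the $b_{ee'}$ with $e,e'$ in the same block. By unique factorization,
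\begin{equation}\label{eq:type}
\text{$g$ has type $\un$ at a point of $\Spf B'$}\iff\text{the point kills $I_\alpha$ for some adapted $\alpha$.}
\end{equation}

\begin{lm}\label{lm:sigmaclosed}
$\Sigma_\un$ is closed in $\hX_\lambda$.
\end{lm}
\begin{proof}
In the coordinate ring of the affine perfect scheme $L^+X$, invert the coordinates $g(\chi_j)_{d_j}$, and complete along the ideal generated by the $g(\chi_j)_i$ with $i<d_j$. This gives a test ring $B$ with a map $g$ as above, and a morphism $\hX_\lambda\to\Spf B$. It is enough to show that the points of type $\un$ form a closed subset of $\Spf B$. Enlarging $V$ does not affect the type, since distinct ideals $(\xi)$ stay distinct by Corollary \ref{cor:closed}. The preimage in $\Spf B'$ is closed by \eqref{eq:type}. Now apply Lemma \ref{lm:descent}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:components}}
Every point has some type, as one sees by decomposing each $\mu_\xi$. So the closed subsets $\Sigma_\un$ cover $\hX_\lambda$. Consider
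\begin{equation}\label{eq:beta}
\beta_\un\colon(p+\fn)^r\times\Hom(\Lambda,1+\fn)\to\hX_\lambda,\qquad(\xi_1,\dots,\xi_r,\tau)\mapsto\Bigl(\chi\mapsto\tau(\chi)\prod_i\xi_i^{\langle\chi,\nu_i\rangle}\Bigr).
\end{equation}
Its image on points is $\Sigma_\un$. Indeed, if $g$ has type $\un$, we can choose the generators $\xi_i$ in $p+\fn(V)$. Then $g(\chi)/\prod_i\xi_i^{\langle\chi,\nu_i\rangle}$ lies in $1+\fn(V)$ and is multiplicative in $\chi$. The source of $\beta_\un$ is of the form $D^I$, so $\Sigma_\un$ is irreducible by Lemma \ref{lm:irred}.

Finally take $\xi_i=p-[a_i]$, where the $a_i\in V^\oo$ have pairwise distinct absolute values. The ideals $(\xi_i)$ are distinct and the $\nu_i$ are indecomposable, so the resulting point has no type other than $\un$. Hence no $\Sigma_\un$ is contained in another. \qed

\section{Non-existence of Noetherian models}

The notation of \S\ref{sec:toric} stays in force.

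\begin{thm}\label{thm:nomodel}
Suppose that $\lambda$ has a decomposition $\un=\{\nu_1,\nu_2\}$ of length two and a different decomposition $\un'$. Then $\hX_\lambda$ is not isomorphic to $\Spf R\times D^I$ for any complete Noetherian local $k$-algebra $R$ with residue field $k$ and any set $I$.
\end{thm}

We first show that the locus where two zeros collide is nowhere defined by one equation. In \S\ref{sec:proofnomodel} we show that a Noetherian model would provide such an equation.

\subsection{The diagonal is not a hypersurface}
Let $T=(p+\fn)^2\times D^\infty$, with coordinates $(\xi_1,\xi_2,\tau)$. Let $\Delta$ be the collection of points at which $\xi_1\mid\xi_2$.

\begin{prop}\label{prop:nohyp}
There are no functions $f,u$ on $T$ such that $u$ is non-zero at some point of $\Delta$, and such that a point with $u\neq0$ lies in $\Delta$ if and only if $f$ vanishes there.
\end{prop}
\begin{proof}
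Suppose that $f,u$ exist. We restrict $f$ to a two-dimensional disc and compute a leading coefficient in two ways.

The set $\Delta$ is the image of $(p+\fn)\times(1+\fn)\times D^\infty$ under $(\xi,w,\tau)\mapsto(\xi,\xi w,\tau)$, so it is irreducible by Lemma \ref{lm:irred}. The function $\xi_1\bmod p$ does not vanish on all of $\Delta$. Hence there is a point $(\xi_1,\xi_2,\tau)\in\Delta$ over some $V$ at which $u\neq0$ and $p\nmid\xi_1$. Enlarging $V$, we may assume that $C=\Frac V$ has value group $\mathbb R_{>0}$. Choose $\epsilon$ for $\xi_1$ as in (F2).

Let $B=V\langle a^{1/p^\infty},b^{1/p^\infty}\rangle$ be the completion of $V[a,b]_\perf$. Its elements are the series $\sum c_{ij}a^ib^j$ with $i,j\in\bZ[1/p]_{\geq0}$ and $c_{ij}\in V$ tending to zero. For a pseudo-uniformizer $\varpi$ of $V$ consider
\[
Q(a,b)=\Bigl(\xi_1,\ \xi_2+[\varpi]\bigl([a]+[b]([\epsilon]-1)\bigr),\ \tau\Bigr)\in T(B).
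\]
The series $u(Q)$ has non-zero constant term. Replacing $\varpi$ by $\varpi\varpi'$ multiplies its coefficient of $a^ib^j$ by $\varpi'^{\,i+j}$. So we may assume that the constant term is strictly larger in absolute value than all other coefficients. Then $u$ is non-zero at $Q(x,y)$ for all $x,y$ in any extension $V'$ of $V$. Since $\xi_1$ divides $\xi_2$ and $[\epsilon]-1$, the point $Q(x,y)$ lies in $\Delta$ if and only if $\xi_1\mid[\varpi x]$. By Lemma \ref{lm:teich}, the series $F=f(Q)=\sum c_{ij}a^ib^j$ therefore satisfies
\begin{equation}\label{eq:zeros}
F(x,y)=0\iff x=0\qquad\text{for all $x,y\in V'$.}
\end{equation}

We claim that there is an $m>0$ with $c_{m0}\neq0$ and $c_{ij}=0$ for all $i<m$. Let $0<r\leq1$, and choose $\rho\in V$ with $|\rho|=r$. By \eqref{eq:zeros}, $F(\rho a,b)$ vanishes nowhere on the Berkovich spectrum of the Banach algebra $C\langle a^{\pm1/p^\infty},b^{1/p^\infty}\rangle$. So it is a unit \cite[Cor.~1.2.4]{Ber}. The Gauss norm is multiplicative. After scaling to norm one, the reduction of $F(\rho a,b)$ is thus a unit of $\kappa[a^{\pm1/p^\infty},b^{1/p^\infty}]$, where $\kappa$ is the residue field of $V$. Such a unit is a monomial in $a$. This means that $|c_{ij}|r^i$ attains its maximum at a single index, of the form $(m(r),0)$. Near a given $r$ only finitely many indices can attain the maximum, because $c_{ij}\to0$. So $m(r)$ is locally constant on $(0,1]$, hence equal to a constant $m$. For $i<m$ we get $|c_{ij}|<|c_{m0}|r^{m-i}$ for all $r$, so $c_{ij}=0$. Finally $m>0$ because $F(0,0)=0$. This proves the claim.

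Since $[a]+[a]([\epsilon]-1)=[\epsilon a]$, we have $Q(a,a)=Q(\epsilon a,0)$. As $f$ is a natural transformation,
\[
F(a,a)=F(\epsilon a,0).
\]
By the claim, the coefficient of $a^m$ is $c_{m0}$ on the left and $\epsilon^mc_{m0}$ on the right. So $\epsilon^m=1$. But $\epsilon\neq1$, and the group $1+V^\oo$ is torsion-free because $V$ has characteristic $p$. This is a contradiction.
\end{proof}

\begin{rem}
After a flat cover, $\Delta$ is given by the single equation $b=0$, where $\xi_2\equiv[b]$ modulo $\xi_1$. This equation is ambiguous up to multiplication by $\epsilon$, which is what the proof exploits. Scholze's approximation lemma \cite[Lm.~6.5, Cor.~6.7]{Sch} approximates the tilt of a hypersurface by hypersurfaces. Proposition \ref{prop:nohyp} gives a case where the approximation cannot be made exact, even set-theoretically and after shrinking to a Zariski open subset.
\end{rem}

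\subsection{Proof of Theorem \ref{thm:nomodel}}\label{sec:proofnomodel}
Suppose that $\hX_\lambda\cong\Spf R\times D^I$, and regard the elements of $R$ as functions on $\hX_\lambda$. By Lemma \ref{lm:irred}, the irreducible components are the zero sets of the minimal primes of $R$. By Theorem \ref{thm:components}, $\Sigma_\un$ and $\Sigma_{\un'}$ are thus the zero sets of two distinct minimal primes $\fp$ and $\fp'$. Their intersection $Z$ is the zero set of $\fp+\fp'$.

A point with divisor $\nu_1\cdot(\xi_1)+\nu_2\cdot(\xi_2)$ has every type if $(\xi_1)=(\xi_2)$, and only type $\un$ otherwise. So $Z$ consists of the points whose divisor is supported at a single ideal. Identifying the source of \eqref{eq:beta} with $T$, we get
\begin{equation}\label{eq:preimage}
\beta_\un^{-1}(Z)=\Delta\qquad\text{and}\qquad\beta_\un(\Delta)=Z .
\end{equation}

\begin{lm}\label{lm:codim}
$\dim R/(\fp+\fp')\geq\dim R/\fp-1$.
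\end{lm}
\begin{proof}
Suppose not. The quotient of $R/\fp$ by a lift of a system of parameters of $R/(\fp+\fp')$ then has dimension at least two. Choose a two-dimensional quotient domain of it, and let $S$ be its normalization. This is a complete normal Noetherian local domain, and $\fp'S$ is primary to its maximal ideal. Let $s,t$ be a system of parameters of $S$, and let $B$ be the completion of $S_\perf$ along $J=(s,t)$.

The map $R\to B$ and $0\in D^I(B)$ define an element $g\in\hX_\lambda(B)$. Every point of $\Spf B$ maps into $\Sigma_\un$, and a point which maps into $Z$ kills $J$. Let $B'$ be the flat cover attached to $g$ in \S\ref{sec:equations}, and consider the top \v Cech cohomology module
\[
H=H^2_{(s,t)}(B')=\varinjlim_n B'/(s^n,t^n),
\]
where the transition maps are multiplication by $st$. As $S$ is Cohen--Macaulay, $s,t$ is a regular sequence in $S_\perf$. So the modules $B/(s^n,t^n)=S_\perf/(s^n,t^n)$ are non-zero, and the transition maps between them are injective. By faithful flatness the same holds for $B'$. Hence $H\neq0$.

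Let $\alpha=(E_1,E_2)$ be a partition adapted to $\un$, and put $b_\alpha=b_{ee'}$ for some $e\in E_1$ and $e'\in E_2$. At a point which kills $I_\alpha$ and $b_\alpha$, all the ideals $(\xi_e)$ coincide. Such a point maps into $Z$, so it kills $J$. By Lemma \ref{lm:null}(ii), and because $b_\alpha\in B'^{\oo}$, the ideals $(s,t)$ and $(b_\alpha)$ of $B'/I_\alpha$ have the same radical. \v Cech cohomology with supports depends only on the radical, so
\[
H/I_\alpha H=H^2_{(s,t)}(B'/I_\alpha)=H^2_{(b_\alpha)}(B'/I_\alpha)=0 .
\]
Thus $H=(\prod_\alpha I_\alpha)H$, where $\alpha$ runs through the adapted partitions. By \eqref{eq:type}, the ideal $\prod_\alpha I_\alpha$ vanishes at every point of $\Spf B'$, so it is zero by Lemma \ref{lm:null}(i). Hence $H=0$, a contradiction.
\end{proof}

By Lemma \ref{lm:codim} there is a prime $\fq\supseteq\fp+\fp'$ such that $\fq/\fp$ has height one in $R/\fp$. Choose $f\in\fp'\smallsetminus\fp$. Then $\fq$ is minimal over $\fp+(f)$. Choose $u\in R\smallsetminus\fq$ in all other primes minimal over $\fp+(f)$. A point of $\Sigma_\un$ with $u\neq0$ and $f=0$ kills $\fq$, so it lies in $Z$. Conversely $f$ vanishes on $Z$. By Lemma \ref{lm:irred} applied to $R/\fq$, the function $u$ is non-zero at some point of $Z$. In view of \eqref{eq:preimage}, the functions $f\circ\beta_\un$ and $u\circ\beta_\un$ contradict Proposition \ref{prop:nohyp}. \qed

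\section{Examples}

\subsection{Toric surfaces and the ordinary double point}

\begin{cor}\label{cor:surfaces}
Let $X$ be a singular affine toric surface over $\caO$, or the threefold $xy=zw$. Then $X$ has a non-degenerate arc whose formal neighborhood admits no decomposition \eqref{eq:DGK} with $R$ Noetherian.
\end{cor}
\begin{proof}
For a singular surface, the indecomposable elements of $\fc$ can be numbered $\nu_0,\dots,\nu_{s+1}$, with $s\geq1$, so that $\nu_{i-1}+\nu_{i+1}=b_i\nu_i$ with integers $b_i\geq2$ for $1\leq i\leq s$ \cite[\S2.6]{Ful}. Apply Theorem \ref{thm:nomodel} to $\lambda=\nu_0+\nu_2$. For the threefold, record an element of $\fc$ by its values on $x,y,z,w$, and use
\[
(1,0,1,0)+(0,1,0,1)=(1,0,0,1)+(0,1,1,0).\qedhere
\]
\end{proof}

Explicit counterexamples are thus the arc $(p^2,p^2,p^2)$ on $xy=z^2$ and the arc $(p,p,p,p)$ on $xy=zw$. In both cases the formal neighborhood has exactly two irreducible components.

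\subsection{Drinfeld's example}
The following variant of the example in \cite{Dri} shows how characteristic zero enters the perfect scheme $L^+X$. Let $S\subseteq\bA^n_\caO$ be defined by $g_1,\dots,g_m$, with all $g_i(0)\in p\caO$. Let $X$ be given by the equations $uv_i=g_i(x)$, and let $\gamma$ be the arc $u=p$, $x=0$, $v_i=g_i(0)/p$. By Lemma \ref{lm:prim},
\[
\hX_\gamma(B)=\{(u,x)\in(p+\fn(B))\times\fn(B)^n:\ x\bmod u\in S(W(B)/u)\}.
\]
In equal characteristic $B[\![t]\!]/u=B$, and the completion of $S$ is a Noetherian model. Here $W(B)/u$ is an untilt of $B$. By (F2), the points of $\hX_\gamma$ with $p\nmid u$ give points of the generic fiber of $S$.

\end{document}
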